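\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand\Q{{\mathbb Q}}
\newcommand\N{{\mathbb N}}
\newcommand\PP{{\mathbb P}}
\newcommand\x{{\mathbf x}}
\newcommand\uu{{\mathbf u}}
\newcommand\des{{\rm des}}
\newcommand\co[1]{\langle #1\rangle\,}

\begin{document}

\title[Coloring enumerators of mountain chains]
{On enumerators of colorings of mountain chains by descents and end colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{05E05, 05A15, 05C15}

\begin{abstract}
Ellzey and Wachs split the descent enumerator of Smirnov words into three parts by comparing the first letter with the last. They expanded each part in the elementary symmetric functions and found that two of the parts are $e$-positive. Smirnov words are the proper colorings of a path.

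We extend the three formulas, and the $e$-positivity, from paths to all mountain chains, which are certain chains of cliques and cliques missing an edge. The extension is best possible: for every other connected natural unit interval graph, none of the three parts is even symmetric.

It follows that the chromatic quasisymmetric function of every mixed mountain graph is $e$-positive. Gillespie, Pappe, and Salois had proved these functions symmetric and observed $e$-positivity in computed examples. We also prove the $e$-positivity and $e$-unimodality conjectured for circular indifference digraphs in the case of necklaces of cliques of arbitrary sizes.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Let $G=([n],E)$ be a graph on $[n]:=\{1,\dots,n\}$. A {\em descent} of a proper coloring $\kappa:[n]\to\PP$ is an edge $\{u,v\}$ with $u<v$ and $\kappa(u)>\kappa(v)$. The {\em chromatic quasisymmetric function} of Shareshian and Wachs \cite{SW} is
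$$X_G(\x,t):=\sum_{\kappa} t^{\des(\kappa)}x_{\kappa(1)}\cdots x_{\kappa(n)},$$
where $\kappa$ ranges over the proper colorings and $\des$ counts descents. Restricting the sum to colorings with $\kappa(1)<\kappa(n)$, with $\kappa(1)>\kappa(n)$, and with $\kappa(1)=\kappa(n)$ defines three quasisymmetric functions
$$X^<_G(\x,t),\qquad X^>_G(\x,t),\qquad X^=_G(\x,t).$$
For the path $P_n$ with edges $\{v,v+1\}$, these are the Smirnov word enumerators $W_n^<$, $W_n^>$, $W_n^=$ of Ellzey and Wachs \cite{EW}.

We write $e_i$ for the $i$th elementary symmetric function in $\x=x_1,x_2,\dots$, and set $[i]_t:=(1-t^i)/(1-t)$ and $[i]_t!:=[1]_t\cdots[i]_t$. A function is {\em $e$-positive} if it is symmetric and its coefficients in the basis $\{e_\lambda\}$ lie in $\N[t]$. Put
$$a_i(t):=\sum_{j=0}^{i-2}(j+1)t^j,\qquad b_i(t):=\sum_{j=1}^{i-1}(i-j)t^j,$$
and $D_1(z):=1-\sum_{i\ge2}t[i-1]_te_iz^i$. The main theorem of \cite{EW}, Theorem~2.1 there, consists of the formulas
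\begin{equation}\label{EWeq}
\begin{aligned}
\sum_{n\ge1}W^<_nz^n&=\frac1{D_1(z)}\sum_{i\ge2}a_i(t)e_iz^i,\\
\sum_{n\ge1}W^>_nz^n&=\frac1{D_1(z)}\sum_{i\ge2}b_i(t)e_iz^i,\\
\sum_{n\ge1}W^=_nz^n&=\frac1{D_1(z)}\Big(e_1z-\sum_{i\ge2}it[i-2]_te_iz^i\Big).
\end{aligned}
\end{equation}
Thus all three enumerators are symmetric and the first two are $e$-positive.

The path is a {\em natural unit interval graph}: whenever $u<v<w$ and $\{u,w\}$ is an edge, so are $\{u,v\}$ and $\{v,w\}$. Our aim is to find all connected natural unit interval graphs for which these conclusions hold, and to give formulas like (\ref{EWeq}) for them.

To describe the answer, let $G+H$ denote the graph obtained by shifting the labels of $H$ and identifying its first vertex with the last vertex of $G$. For $k\ge1$, a {\em $k$-block} is either the complete graph $K_{k+1}$ or the graph $K^-_{k+2}$ obtained from $K_{k+2}$ by deleting the edge $\{1,k+2\}$. In both cases the first and last vertices have degree $k$. A {\em mountain chain of type $(k,m,r)$} is a sum, in any order, of $m\ge1$ $k$-blocks, exactly $r$ of which are $K^-_{k+2}$. Its number of vertices is
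$$n=mk+r+1.$$
The mountain chains with $k=1$ are the paths.

\subsection{Known results}
For a natural unit interval graph $G$, the unrestricted enumerator $X_G(\x,t)$ is symmetric \cite{SW}. Its $e$-positivity, conjectured in \cite{SW}, was proved at $t=1$ by Hikita \cite{H} and in general in a recent preprint of OpenAI \cite{O}. For chains of cliques, Tom \cite{T} had given an explicit $e$-positive and $e$-unimodal formula. These results do not compare the colors of the two end vertices.

If $\{1,n\}\notin E$, let $\widehat G$ be $G$ with this edge added. Then
\begin{equation}\label{hateq}
X_{\widehat G}(\x,t)=X^<_G(\x,t)+tX^>_G(\x,t).
\end{equation}
Ellzey and Wachs used this to show that the labeled cycle $\widehat P_n$ has an $e$-positive chromatic quasisymmetric function.

The closest later work is that of Gillespie, Pappe, and Salois \cite{GPS}. Their {\em mixed mountain graphs} are the graphs $\widehat G$ with $G$ a mountain chain, and they prove that $X_{\widehat G}(\x,t)$ is symmetric for these graphs. They report that mixed mountain graphs and natural unit interval graphs account for all connected labeled graphs with at most eight vertices whose chromatic quasisymmetric function is symmetric. They ask whether symmetry always implies $e$-positivity, and they observe $e$-positivity for the mixed mountain graphs they could compute. The theorem of \cite{O} does not apply here, since $\widehat G$ is a natural unit interval graph only when it is complete. At $t=1$, $e$-positivity of mixed mountain graphs follows from work of Tom and Vailaya \cite{TV}.

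For circular indifference digraphs, $e$-positivity was conjectured by Ellzey \cite{E} and, together with $e$-unimodality, by Alexandersson and Panova \cite{AP}. Both papers treat the directed cycle. The case $t=1$ was settled by Vailaya \cite{V}, following \cite{TV}. The conjecture in $t$ is listed as open in \cite{V}.

\subsection{New results}
In Section~\ref{esec} we extend all three formulas (\ref{EWeq}) to mountain chains. For example, write $\co{z^n}$ for extraction of the coefficient of $z^n$ and let $E(z):=\sum_{i\ge0}e_iz^i$. For $G$ of type $(k,m,r)$ we prove that $X^<_G(\x,t)$ equals
$$([k-1]_t!)^m[k]_t^r\,\co{z^n}\frac{(1-t)\Big(\sum_{j=0}^{k-1}t^j[k-j]_te_jz^j\Big)^m\sum_{i\ge2}a_i(t)e_iz^i}{E(tz)-t^kE(z)}.$$
We deduce cancellation-free $e$-expansions of $X_G^<$ and $X_G^>$. The proof of (\ref{EWeq}) in \cite{EW} uses the earlier formulas for the path and the directed cycle. Our proof uses neither.

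In Section~\ref{closesec} we obtain an explicit $e$-positive formula for every mixed mountain graph. Together with \cite{O}, this answers the question of \cite{GPS} affirmatively for both of the known families. We also prove the conjectures of \cite{E,AP} for directed necklaces of blocks, where the blocks may have different values of $k$. We do not settle the question of \cite{GPS} for arbitrary graphs, nor those conjectures for arbitrary circular indifference digraphs.

In Section~\ref{symsec} we prove the converse. If $G$ is a connected natural unit interval graph that is not a mountain chain, then none of $X_G^<$, $X_G^>$, $X_G^=$, $X_{\widehat G}$ is symmetric.

\section{Expansions in the elementary basis}\label{esec}

Fix $k\ge1$. For $j\ge0$ let
$$d_j:=\frac{t^j-t^k}{1-t},\qquad \bar d_j:=t^{\min(j,k)}\,[\,|j-k|\,]_t\in\N[t].$$
Then $d_j=\bar d_j$ for $j<k$, $d_k=0$, and $d_j=-\bar d_j$ for $j>k$. Set
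$$U(z):=\sum_{j<k}\bar d_je_jz^j,\qquad V(z):=\sum_{j>k}\bar d_je_jz^j,$$
and
$$D(z):=U(z)-V(z)=\sum_{j\ge0}d_je_jz^j=\frac{E(tz)-t^kE(z)}{1-t}.$$
The constant term of $D(z)$ is $[k]_t$, so $D(z)$ is invertible as a power series once we allow scalars in $\Q(t)$.

\begin{thm}\label{mainth}
Let $G$ be a mountain chain of type $(k,m,r)$ on $[n]$, and let $\gamma:=([k-1]_t!)^m[k]_t^r$. Then
\begin{align}
\label{lesseq} X^<_G(\x,t)&=\gamma\,\co{z^n}\frac{U(z)^m}{D(z)}\sum_{i\ge2}a_i(t)\,e_iz^i,\\
\label{greateq} X^>_G(\x,t)&=\gamma\,\co{z^n}\frac{U(z)^m}{D(z)}\sum_{i\ge2}t^{k-1}b_i(t)\,e_iz^i,\\
\label{equaleq} X^=_G(\x,t)&=\gamma\,\co{z^n}\frac{U(z)^m}{D(z)}\sum_{i\ge1}i\,d_{i-1}\,e_iz^i.
\end{align}
\end{thm}

When $k=1$ we have $\gamma=1$, $U=1$, $D=D_1$, $d_0=1$, and $d_{i-1}=-t[i-2]_t$ for $i\ge2$. So this case of the theorem is (\ref{EWeq}).

We use transfer matrices, as was done for paths and cycles in \cite{St,E,EW}. The main step is to show that the transfer matrices of the two $k$-blocks are polynomials in a single matrix $L$ for which $I-zL$ can be inverted explicitly.

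Fix $N\ge n$ and set $x_l=0$ for $l>N$. A quasisymmetric function of degree at most $N$ is determined by this specialization. For a graph $H$ on $[p]$, define the $N\times N$ matrix $T_H$ by
$$(T_H)_{ij}:=\sum_{\kappa(1)=i,\ \kappa(p)=j}t^{\des(\kappa)}x_{\kappa(2)}\cdots x_{\kappa(p)},$$
summed over proper colorings $\kappa:[p]\to[N]$. A coloring of $H+H'$ is a pair of colorings that agree at the shared vertex, so
\begin{equation}\label{prodeq}
T_{H+H'}=T_HT_{H'}.
\end{equation}

Let $\alpha_l:=1+tx_lz$ and $\beta_l:=1+x_lz$. Define $N\times N$ matrices $L$ and $R(z)$ by
$$L_{ij}:=\frac{x_j}{[k]_t}\cdot\begin{cases}1&\text{if }i<j\\ t^k&\text{if }i>j\\ -t[k-1]_t&\text{if }i=j\end{cases}$$
and
$$R(z)_{ij}:=\begin{cases}
\displaystyle zx_j\prod_{l<i}\alpha_l\prod_{i<l<j}\beta_l\prod_{l>j}\alpha_l&\text{if }i<j\\[16pt]
\displaystyle t^kzx_j\prod_{l<j}\beta_l\prod_{j<l<i}\alpha_l\prod_{l>i}\beta_l&\text{if }i>j\\[16pt]
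\displaystyle \frac1{1-t}\Big(\prod_{l\ne i}\alpha_l-t^k\prod_{l\ne i}\beta_l\Big)&\text{if }i=j.
\end{cases}$$
If $e^{(i)}_s$ denotes $e_s$ with $x_i$ set to $0$, then
\begin{equation}\label{diageq}
R(z)_{ii}=\sum_{s\ge0}d_se^{(i)}_sz^s.
\end{equation}
Finally, let $\mathbf 1$ be the column vector of ones, and let $\uu(z)$ be the column vector whose $i$th entry is $\prod_{l<i}\alpha_l\prod_{l>i}\beta_l$. The vector $\uu(z)$ will be needed in Section~\ref{closesec}.

\begin{lemma}\label{invlem}
We have $R(z)=D(z)(I-zL)^{-1}$ and $R(z)\mathbf 1=[k]_t\,\uu(z)$.
\end{lemma}

\begin{proof}
The $(i,j)$-entry of $(1-t^k)(I-zL)$ is $\alpha_j-\beta_j$ if $i<j$, is $t^k(\alpha_j-\beta_j)$ if $i>j$, and is $\alpha_i-t^k\beta_i$ if $i=j$. Suppose that a column vector $f$ and scalars $\sigma_0,\dots,\sigma_N$, $\rho_1,\dots,\rho_N$ satisfy
\begin{equation}\label{hypeq}
\alpha_jf_j=\sigma_j+\rho_j\quad\text{and}\quad\beta_jf_j=\sigma_{j-1}+\rho_j\qquad\text{for all }j\in[N].
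\end{equation}
Then $(\alpha_j-\beta_j)f_j=\sigma_j-\sigma_{j-1}$, and the $i$th entry of $(1-t^k)(I-zL)f$ telescopes to
$$(\sigma_N-\sigma_i)+t^k(\sigma_{i-1}-\sigma_0)+(\sigma_i+\rho_i)-t^k(\sigma_{i-1}+\rho_i).$$
Hence
\begin{equation}\label{teleq}
\big((I-zL)f\big)_i=\rho_i+\frac{\sigma_N-t^k\sigma_0}{1-t^k}.
\end{equation}

First let $f$ be column $c$ of $R(z)$. Take $\rho_c=D(z)$, $\rho_j=0$ for $j\ne c$, and
$$\sigma_j=\begin{cases}
\displaystyle zx_c\prod_{l\le j}\alpha_l\prod_{j<l<c}\beta_l\prod_{l>c}\alpha_l&\text{if }0\le j<c\\[16pt]
\displaystyle t^kzx_c\prod_{l<c}\beta_l\prod_{c<l\le j}\alpha_l\prod_{l>j}\beta_l&\text{if }c\le j\le N.
\end{cases}$$
For $j\ne c$, (\ref{hypeq}) can be read off from the definitions. For $j=c$, put $A=\prod_{l\ne c}\alpha_l$ and $B=\prod_{l\ne c}\beta_l$, so that $\sigma_{c-1}=zx_cA$ and $\sigma_c=t^kzx_cB$. Since $\beta_c-\alpha_c=(1-t)zx_c$, we get
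$$\alpha_cf_c-\sigma_c=\beta_cf_c-\sigma_{c-1}=\frac{\alpha_cA-t^k\beta_cB}{1-t}=D(z),$$
as required. Also $\sigma_N=t^k\sigma_0$. Therefore (\ref{teleq}) gives $(I-zL)R(z)=D(z)I$.

Next let $f=\uu(z)$. Now (\ref{hypeq}) holds with all $\rho_j=0$ and $\sigma_j=\prod_{l\le j}\alpha_l\prod_{l>j}\beta_l$. Here $\sigma_N=E(tz)$ and $\sigma_0=E(z)$, so (\ref{teleq}) gives $[k]_t(I-zL)\uu(z)=D(z)\mathbf 1$. This is the second assertion.
\end{proof}

\begin{lemma}\label{blocklem}
Let $R_h:=\co{z^h}R(z)$ and $M:=\sum_{j<k}\bar d_je_jL^{k-j}$. Then
\begin{align*}
T_{K_{k+1}}&=[k-1]_t!\,R_k=[k-1]_t!\,M,\\
T_{K^-_{k+2}}&=[k]_t!\,(R_{k+1}+t^ke_{k+1}I)=[k]_t!\,ML.
\end{align*}
\end{lemma}

\begin{proof}
By Lemma~\ref{invlem}, $R_h=\sum_{j\le h}d_je_jL^{h-j}$. Since $d_k=0$ and $d_{k+1}=-t^k$, the second equality in each line follows.

Let $\epsilon(i,j)$ be $1$, $t$, or $0$ according as $i<j$, $i>j$, or $i=j$, and put
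$$\Phi_{ij}(z):=\prod_{l=1}^N\big(1+\epsilon(i,l)\epsilon(l,j)x_lz\big).$$
Give the first and last vertices of a block the colors $i$ and $j$. The remaining $s$ vertices form a clique and are adjacent to both ends, so they receive a set of $s$ distinct colors. A color $l$ in this set contributes $\epsilon(i,l)\epsilon(l,j)x_l$ wherever it is placed. The edges inside the clique contribute $[s]_t!$ when we sum over the placements. Thus
\begin{align*}
(T_{K_{k+1}})_{ij}&=[k-1]_t!\,\epsilon(i,j)\,x_j\co{z^{k-1}}\Phi_{ij}(z),\\
(T_{K^-_{k+2}})_{ij}&=[k]_t!\,x_j\co{z^{k}}\Phi_{ij}(z).
\end{align*}
For $l$ strictly between $i$ and $j$, the product $\epsilon(i,l)\epsilon(l,j)$ is $1$ if $i<j$ and $t^2$ if $i>j$. It is $0$ for $l\in\{i,j\}$, and it is $t$ for all other $l$. Hence
$$R(z)_{ij}=\begin{cases}zx_j\Phi_{ij}(z)&\text{if }i<j\\ t^kzx_j\Phi_{ij}(z/t)&\text{if }i>j.\end{cases}$$
Taking coefficients of $z^k$ and $z^{k+1}$ proves the first equality in each line off the diagonal. On the diagonal, (\ref{diageq}) gives $(R_k)_{ii}=0$ and
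$$(R_{k+1})_{ii}+t^ke_{k+1}=t^k\big(e_{k+1}-e^{(i)}_{k+1}\big)=t^kx_ie^{(i)}_k=x_i\co{z^k}\Phi_{ii}(z),$$
which completes the proof.
\end{proof}

\begin{remark}
The relation $T_{K^-_{k+2}}=[k]_tT_{K_{k+1}}L$ is a matrix form of an iterated modular law; see \cite{GP,AN}. This relation is what suggested the definition of $L$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{mainth}]
The matrices $M$ and $L$ commute, so (\ref{prodeq}) and Lemma~\ref{blocklem} give $T_G=\gamma M^mL^r$. Since $mk+r=n-1$,
$$M^mL^r=\sum_{j=0}^{m(k-1)}\big(\co{z^j}U(z)^m\big)L^{n-1-j}=\co{z^{n-1}}U(z)^m(I-zL)^{-1}.$$
By Lemma~\ref{invlem}, the colorings of $G$ with $\kappa(1)=i$ and $\kappa(n)=j$ are therefore enumerated by
$$x_i(T_G)_{ij}=\gamma\,\co{z^n}\frac{U(z)^m}{D(z)}\,zx_iR(z)_{ij}.$$
It remains to sum $zx_iR(z)_{ij}$ over $i<j$, over $i>j$, and over $i=j$.

Only squarefree monomials in $\x$ occur in these sums, and the power of $z$ is the degree in $\x$. Fix a monomial $x_{l_1}\cdots x_{l_s}z^s$ with $l_1<\dots<l_s$. It occurs in $zx_iR(z)_{ij}$, for $i\ne j$, only when $\{i,j\}=\{l_p,l_{p+\delta}\}$ for some $p$ and some $\delta\ge1$. For each $\delta$ there are $s-\delta$ choices of $p$. The coefficient is $t^{s-1-\delta}$ if $i<j$, and it is $t^{k+\delta-1}$ if $i>j$. Now
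$$\sum_{\delta=1}^{s-1}(s-\delta)t^{s-1-\delta}=a_s(t)\quad\text{and}\quad\sum_{\delta=1}^{s-1}(s-\delta)t^{k+\delta-1}=t^{k-1}b_s(t),$$
which proves (\ref{lesseq}) and (\ref{greateq}).

For the diagonal we use, as in \cite{EW}, the identity $\sum_ix_ie^{(i)}_{s-1}=se_s$. With (\ref{diageq}) it gives $\sum_izx_iR(z)_{ii}=\sum_{s\ge1}s\,d_{s-1}e_sz^s$, which proves (\ref{equaleq}).
\end{proof}

For $k=1$, positivity follows by expanding $1/D(z)$ as a geometric series. For $k\ge2$ the series $1/D(z)$ has terms of both signs, but the factor $U(z)^m$ removes the negative ones in all the degrees that matter. Indeed,
\begin{equation}\label{geomeq}
\frac{U^m}{D}=\sum_{s=0}^{m-1}V^sU^{m-1-s}+\frac{V^m}{D},
\end{equation}
and $V^m/D$ is divisible by $z^{m(k+1)}$, while $n\le m(k+1)+1$.

Let $\mathcal A(k,m,r)$ be the set of $\mu=(\mu_0,\dots,\mu_{m-1})\in\N^m$ with sum $mk+r+1$ such that $\mu_0\ge2$ and, for some $0\le s\le m-1$,
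$$\mu_1,\dots,\mu_s>k\qquad\text{and}\qquad\mu_{s+1},\dots,\mu_{m-1}<k.$$
For such $\mu$, write
$$e_\mu:=e_{\mu_0}\cdots e_{\mu_{m-1}}\qquad\text{and}\qquad w_\mu(t):=\gamma\,\bar d_{\mu_1}\cdots\bar d_{\mu_{m-1}}\in\N[t].$$

\begin{cor}\label{poscor}
If $G$ is a mountain chain of type $(k,m,r)$, then
\begin{align*}
X^<_G(\x,t)&=\sum_{\mu\in\mathcal A(k,m,r)}a_{\mu_0}(t)\,w_\mu(t)\,e_\mu,\\
X^>_G(\x,t)&=\sum_{\mu\in\mathcal A(k,m,r)}t^{k-1}b_{\mu_0}(t)\,w_\mu(t)\,e_\mu.
\end{align*}
In particular, both are $e$-positive.
\end{cor}

\begin{proof}
Substitute (\ref{geomeq}) in (\ref{lesseq}) and (\ref{greateq}). The sums over $i$ are divisible by $z^2$, so $V^m/D$ contributes only in degrees at least $m(k+1)+2>n$. Expanding the products $V^sU^{m-1-s}$ gives the formulas.
\end{proof}

The enumerator of Smirnov words by cyclic descents studied in \cite{EW} is the case $G=P_n$ of $\tilde X_G:=tX^<_G+X^>_G+X^=_G$. Its formula and its positivity extend as well.

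\begin{cor}
If $G$ is a mountain chain of type $(k,m,r)$, then
$$\tilde X_G(\x,t)=\gamma\,\co{z^n}\frac{U(z)^m}{D(z)}\sum_{i\ge1}\big(it^{i-1}+t[k-1]_t[i]_t\big)e_iz^i,$$
and $\tilde X_G(\x,t)$ is $e$-positive.
\end{cor}

\begin{proof}
For $i\ge1$ we have $(1-t)a_i=[i]_t-it^{i-1}$ and $(1-t)b_i=it-t[i]_t$. Hence $a_i+t^{k-1}b_i+id_{i-1}=[k]_t[i]_t$, and adding $(t-1)a_i$ gives the formula. Now apply (\ref{geomeq}). The finite sum gives an $e$-positive contribution. The term $V^m/D$ contributes only if $r=m$, and then it contributes $\gamma\,t^{km}e_{k+1}^me_1$.
\end{proof}

\section{Chromatic quasisymmetric functions of mountain graphs and necklaces}\label{closesec}

A path can be closed up to a labeled cycle or to a directed cycle. We consider both constructions for chains of blocks, beginning with the labeled one. The next result is immediate from (\ref{hateq}) and Corollary~\ref{poscor}.

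\begin{thm}\label{mountainth}
Let $G$ be a mountain chain of type $(k,m,r)$ that is not complete. Then
$$X_{\widehat G}(\x,t)=\sum_{\mu\in\mathcal A(k,m,r)}\big(a_{\mu_0}(t)+t^kb_{\mu_0}(t)\big)\,w_\mu(t)\,e_\mu.$$
Hence every mixed mountain graph has an $e$-positive chromatic quasisymmetric function.
\end{thm}

For example, let $G=K_3+K_3$. Then $\mathcal A(2,2,0)=\{(5,0),(4,1),(2,3)\}$ and
\begin{align*}
X_{\widehat G}(\x,t)={}&[2]_t(1+2t+3t^2+8t^3+3t^4+2t^5+t^6)\,e_5\\
&+t[3]_t[4]_t\,e_{4,1}+(t^2+t^5)\,e_{3,2}.
\end{align*}

Call a symmetric function {\em palindromic and $e$-unimodal} if its coefficients in the basis $\{e_\lambda\}$ are palindromic unimodal polynomials in $\N[t]$ with a common center of symmetry. The coefficient of $e_{3,2}$ above shows that mixed mountain graphs need not have this stronger property, just as even labeled cycles do not \cite{EW}. We now show that the directed closure always has it, even when blocks with different values of $k$ are mixed.

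The chromatic quasisymmetric function of a digraph \cite{E} is defined by counting as descents the directed edges $(u,v)$ with $\kappa(u)>\kappa(v)$. Let $G=G_1+\dots+G_m$ be a graph on $[n]$, where $m\ge2$ and each $G_p$ is a $k_p$-block. The {\em necklace} $G^\circ$ is obtained by directing each edge of $G$ toward its larger end and then identifying $n$ with $1$. When every block is $K_2$, it is the directed cycle. For $m\ge3$ every necklace is a circular indifference digraph in the sense of \cite{E}, with circular intervals given by the maximal cliques of $G$.

\begin{thm}\label{neckth}
For arbitrary $k_1,\dots,k_m\ge1$, the function $X_{G^\circ}(\x,t)$ is palindromic and $e$-unimodal. In particular, it is $e$-positive.
\end{thm}

The function $X_{G^\circ}$ is the trace of $T_G$, and we compute this trace in a basis that suits all blocks at once. At $t=1$ this is the strategy of \cite{TV,V}, and our basis is, up to normalization, a $t$-analog of one used in \cite{V}. Weights of the form $\bar d_j$ already appear in Tom's formula for open chains \cite{T}.

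Write $\uu(z)=\sum_{s\ge0}\uu_sz^s$. The vectors $\uu_s$ do not depend on $k$, and they vanish for $s\ge N$. At $t=0$ the $i$th entry of $\uu(z)$ has degree exactly $N-i$ in $z$. So the matrix with columns $\uu_0,\dots,\uu_{N-1}$ has nonzero determinant, and these vectors form a basis over $\Q(t,x_1,\dots,x_N)$.

\begin{lemma}\label{basislem}
Let $H$ be a $k$-block with $h+1$ vertices, and let $s\ge0$. There is a set $J\subseteq\{0,\dots,h+s\}\setminus\{k\}$ such that
$$T_H\,\uu_s=[h-1]_t!\sum_{j\in J}\bar d_j\,e_j\,\uu_{h+s-j}.$$
\end{lemma}

\begin{proof}
We start from the identity
$$(z-y)(I-yL)^{-1}(I-zL)^{-1}=z(I-zL)^{-1}-y(I-yL)^{-1}.$$
Multiply it by $D(y)D(z)/[k]_t$ and apply it to $\mathbf 1$. By Lemma~\ref{invlem},
\begin{align*}
R(y)\uu(z)&=\frac{zD(y)\uu(z)-yD(z)\uu(y)}{z-y}\\
&=\sum_{j,p\ge0}d_je_j\uu_p\,\frac{z^{p+1}y^j-y^{p+1}z^j}{z-y}.
\end{align*}
The last fraction is homogeneous of degree $p+j$. When $p+j=h+s$, its coefficient of $y^hz^s$ is $1$ if $j\le\min(h,s)$, is $-1$ if $j>\max(h,s)$, and is $0$ otherwise. Thus
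\begin{equation}\label{acteq}
R_h\uu_s=\sum_{j\le\min(h,s)}d_je_j\uu_{h+s-j}-\sum_{\max(h,s)<j\le h+s}d_je_j\uu_{h+s-j}.
\end{equation}

Now apply Lemma~\ref{blocklem}. If $H=K_{k+1}$, then $h=k$ and every term of (\ref{acteq}), taken with its sign, is $\bar d_je_j\uu_{h+s-j}$.

If $H=K^-_{k+2}$, then $h=k+1$ and we must add $t^ke_{k+1}\uu_s$ to (\ref{acteq}). The only term of (\ref{acteq}) that can have the wrong sign is $-t^ke_{k+1}\uu_s$, for $j=k+1$, and it is present exactly when $s\ge k+1$. In that case the added term cancels it. Otherwise the added term is $\bar d_{k+1}e_{k+1}\uu_s$, which has the required form.

In both cases the index $j=k$ may be dropped, because $\bar d_k=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{neckth}]
Let $G_p$ have $h_p+1$ vertices. By (\ref{prodeq}),
$$X_{G^\circ}(x_1,\dots,x_N,t)=\operatorname{tr}(T_{G_1}\cdots T_{G_m}).$$
Evaluate the trace in the basis $\uu_0,\dots,\uu_{N-1}$ using Lemma~\ref{basislem}. The result is a finite sum of terms
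$$e_{j_1}\cdots e_{j_m}\prod_{p=1}^m[h_p-1]_t!\;t^{\min(j_p,k_p)}\,[\,|j_p-k_p|\,]_t$$
with $j_p\ne k_p$. In each term the index of the basis vector returns to its starting value, so $\sum_pj_p=\sum_ph_p=n-1$.

A product of palindromic unimodal polynomials with nonnegative coefficients is palindromic and unimodal, and the centers of symmetry add \cite[Proposition~B.1]{SW}. So the product over $p$ above is palindromic and unimodal with center
$$\frac12\sum_{p=1}^m\left(\binom{h_p-1}2+j_p+k_p-1\right).$$
Because $\sum_pj_p=n-1$, this center is the same for all terms. Sums of such polynomials with a common center are again palindromic and unimodal, and the theorem follows.
\end{proof}

\section{Characterization of symmetry}\label{symsec}

We finish by showing that Theorem~\ref{mainth} covers every connected natural unit interval graph for which such expansions can exist. Complete graphs with at least two vertices are mountain chains, so we may set complete graphs aside.

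\begin{thm}\label{charth}
Let $G=([n],E)$ be a connected natural unit interval graph that is not complete. The following are equivalent.
\begin{enumerate}
\item $G$ is a mountain chain.
\item $X^<_G$, $X^>_G$, and $X_{\widehat G}$ are $e$-positive, and $X^=_G$ is symmetric.
\item At least one of $X^<_G$, $X^>_G$, $X^=_G$, $X_{\widehat G}$ is symmetric.
\end{enumerate}
\end{thm}

\begin{proof}
The hypotheses imply that $\{1,n\}\notin E$ and that $\{v,v+1\}\in E$ for all $v<n$. We proved (1)$\Rightarrow$(2) in Sections~\ref{esec} and~\ref{closesec}, and (2)$\Rightarrow$(3) is trivial. Assume (3), and direct each edge of $G$ toward its larger end.

\medskip
{\bf Part 1}: {\em $X^=_G$ is symmetric.}

The functions
$$Y:=X^<_G+X^>_G+X^=_G\qquad\text{and}\qquad Z:=tX^<_G+X^>_G$$
are the chromatic quasisymmetric functions of $G$ and of $G$ with the directed edge $(n,1)$ added. Both are symmetric, by the following argument from \cite{SW,E}. In either digraph, any two out-neighbors of a vertex are adjacent, and so are any two in-neighbors. Hence in a proper coloring, the vertices colored $c$ or $c+1$ induce a disjoint union of directed paths and even directed cycles. Exchange the two colors on each path with an odd number of vertices. This is an involution that preserves $\des$ and exchanges the exponents of $x_c$ and $x_{c+1}$.

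Now
\begin{align*}
X^>_G&=Z-tX^<_G,\\
X^=_G&=Y-Z+(t-1)X^<_G,\\
X_{\widehat G}&=tZ+(1-t^2)X^<_G.
\end{align*}
So if one of the four functions in (3) is symmetric, then all four are.

\medskip
{\bf Part 2}: {\em There are minimum cuts of all sizes.}

By a {\em cut} we mean a set $S\subseteq[n]$ with $1\in S$ and $n\notin S$. Its {\em size} is $|S|$. Let $\partial S$ be the set of directed edges $(u,v)$ with $u\in S$ and $v\notin S$. Let $k\ge1$ be the least value of $|\partial S|$, and call $S$ {\em minimum} if $|\partial S|=k$.

We claim that, for $s\in[n-1]$, a minimum cut of size $s$ exists if and only if the monomial
\begin{equation}\label{moneq}
t^k\,x_{n-s}\cdot x_1x_2\cdots x_{n-1}
\end{equation}
occurs in $X^=_G$.

A coloring $\kappa$ that contributes (\ref{moneq}) to $X^=_G$ has $\kappa(1)=\kappa(n)=n-s$. So $S=\{1\}\cup\{v:\kappa(v)>n-s\}$ is a cut of size $s$. Every edge of $\partial S$ is a descent of $\kappa$, so $S$ is minimum.

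Conversely, let $S$ be a minimum cut of size $s$. Color $[n]\setminus S$ in increasing order with $1,\dots,n-s$, and color $S$ in increasing order with $n-s,\dots,n-1$. Only the nonadjacent vertices $1$ and $n$ share a color, and the descents are exactly the edges of $\partial S$. This proves the claim.

Some minimum cut exists, and the monomials (\ref{moneq}) differ only by permutations of the variables $x_i$. By Part 1, there is a minimum cut of every size $s\in[n-1]$.

\medskip
{\bf Part 3}: {\em $G$ is a sum of $k$-blocks.}

Say that an edge $(u,w)$ {\em passes over} $v$ if $u<v<w$. Let $1=c_0<c_1<\dots<c_m=n$ be the vertices over which no edge passes. Then $G=G_1+\dots+G_m$, where $G_i$ is the subgraph induced on $\{c_{i-1},\dots,c_i\}$.

Let $S$ be a minimum cut, and choose $i$ with $c_{i-1}\in S$ and $c_i\notin S$. For the cut $S'=[c_{i-1}]\cup(S\cap[c_i])$, the set $\partial S'$ consists of those edges of $\partial S$ that lie in $G_i$. By minimality, all of $\partial S$ lies in $G_i$. In particular, no edge $(v,v+1)$ outside $G_i$ belongs to $\partial S$. Since $1\in S$ and $n\notin S$, this forces
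\begin{equation}\label{sandeq}
[c_{i-1}]\subseteq S\subseteq[c_i-1].
\end{equation}
Thus $c_{i-1}\le|S|<c_i$, so $i$ is determined by the size of $S$.

Fix $i$ and put $p=c_{i-1}$ and $q=c_i$. By Part 2 and (\ref{sandeq}), both $[p]$ and $[q-1]$ are minimum cuts. So $p$ has exactly $k$ out-neighbors and $q$ has exactly $k$ in-neighbors. If $q=p+1$, then $k=1$ and $G_i$ is the $1$-block $K_2$. Suppose from now on that $q\ge p+2$.

A minimum cut of size $p+1$ has the form $S=[p]\cup\{v\}$ with $p<v<q$. The set $\partial S$ is obtained from $\partial[p]$ by removing $(p,v)$, if it is an edge, and adding all edges out of $v$. The two sets have equal cardinality, and $(v,v+1)$ is an edge. So $(p,v)$ is an edge, and $v+1$ is the only out-neighbor of $v$. An edge $(u,w)$ passing over $v+1$ would make $w$ a second out-neighbor of $v$, by the unit interval property. Hence $v+1=q$, and $(p,q-1)$ is an edge.

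Similarly, a minimum cut of size $q-2$ has the form $S=[q-1]\setminus\{v\}$ with $p<v<q$. The set $\partial S$ is obtained from $\partial[q-1]$ by removing $(v,q)$, if it is an edge, and adding all edges into $v$. So $(v,q)$ is an edge, and $v-1$ is the only in-neighbor of $v$. Then no edge passes over $v-1$. Hence $v-1=p$, and $(p+1,q)$ is an edge.

By the unit interval property, $\{p,\dots,q-1\}$ and $\{p+1,\dots,q\}$ are cliques. So $G_i$ contains every possible edge except perhaps $\{p,q\}$. Since $p$ has degree $k$ in $G_i$, the graph $G_i$ is $K_{k+1}$ or $K^-_{k+2}$. The number $k$ does not depend on $i$, so $G$ is a mountain chain.
\end{proof}

\end{document}
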